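\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\supp}{supp}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cond}[prop]{Condition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Asymptotic optimality of Cross Validation for misspecified Kriging under fixed-domain asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the selection of a covariance function by Leave One Out Cross Validation, when a function is observed exactly at independent random points of a fixed convex domain of $\RR^d$. The covariance model can be, for instance, the anisotropic Mat\'ern model with free smoothness. The observed function can be any H\"older function, and need not come from a Gaussian process. Under an explicit condition relating its regularity to the model, we prove an oracle inequality with leading constant one, whose remainder is smaller than the optimal rate of approximation by a power of the sample size. For a large class of random fields and of deterministic functions, it follows that the integrated square prediction error of Cross Validation, divided by the smallest one available in the model, converges to one. We also prove that, for Maximum Likelihood, this ratio can exceed any given constant. An explicit example in dimension one shows that our upper limit on the regularity cannot be raised in general.
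\end{abstract}

\section{Introduction}

Kriging predicts the values of a function from finitely many observations by treating it as a realization of a Gaussian process \citep{stein99}. In practice, the covariance function is selected from a parametric model by Maximum Likelihood (ML) or by Leave One Out Cross Validation (CV). The same predictor is known in numerical analysis as kernel interpolation, and CV is known there as the method of \citet{rippa99}; see \citet{wenzel26} for a recent account. There is rarely a reason to believe that the model is correct. The natural question is then whether the selected covariance function predicts as well as the best one in the model.

\citet{bachoc13} observed numerically that CV can predict better than ML under misspecification. \citet{bachoc18} proved that CV minimizes the integrated square prediction error up to an additive $o_p(1)$. His theorem concerns a stationary Gaussian process, observed at random points of a domain whose volume is the sample size. It also requires the model to include a noise variance that is bounded away from zero. In this increasing-domain framework, the prediction errors do not go to zero.

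In computer experiments and in scattered data approximation, the domain is fixed, the observations are exact and the predictor interpolates them. The errors then vanish for all the covariance functions of a typical model, so that an additive $o_p(1)$ does not distinguish between them. What is needed is that the \emph{ratio} to the smallest error converges to one.

Under fixed-domain asymptotics, such ratios are understood when the covariance function used is asymptotically equivalent to the true one \citep{stein88,putter01,kirchner22}. The estimation of the smoothness has been studied by \citet{chen21}, \citet{karvonen23}, \citet{korte25} and \citet{simas26}. Less is known about CV. \citet{bachoc17} treat the well-specified exponential model in dimension one. Under misspecification, \citet{naslidnyk25} and \citet{karvonenbachoc} obtain orders of magnitude for the CV estimator of a variance parameter, which has no effect on the predictor. \citet{pronzato25} compute moments of Leave One Out error estimators under a Gaussian process model. The classical optimality theory of CV for linear smoothers \citep{li87} relies on observation noise. To the best of our knowledge, no existing result shows that CV selects an asymptotically optimal interpolator.

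We prove such a result here, in every dimension. Theorem \ref{th:main} shows that, for any function of H\"older regularity $s$, the square roots of the CV criterion and of the actual error differ by at most $n^{-s/d-c}$, uniformly over the model. Here $n$ is the sample size, $c>0$, and $n^{-s/d}$ is the optimal rate of approximation for this regularity. Theorem \ref{th:ratio} deduces that the ratio of the error of CV to the smallest error goes to one, when the regularity is exactly $s$. Neither Gaussianity nor stationarity is needed, and the smoothness of the model may be wrong. For $d\geq2$, the only link required between $s$ and the model is that its smoothness parameters exceed $s-(d+1)/2$. Theorem \ref{th:ML} shows that ML can lose an arbitrarily large factor. This establishes a contrast of the kind that \citet{bachoc18} exhibited by simulation.

On the technical side, the covariance matrices are no longer bounded from below, and clusters of random points make interpolation unstable. We work instead with the reproducing kernel Hilbert space norm of the interpolator. We show that deleting a random point changes the square of this norm by a fraction of order $1/n$, up to logarithms. We also show, by a commutator estimate, that the error does not concentrate on a few points. Several ideas are borrowed. The use of stability to analyse CV comes from learning theory \citep{bousquet02,bayle20}. Lemma \ref{lem:zeros} is a form of the zeros lemma of \citet{narcowich05}. Replacing a rough function by a smooth one with the same data is the strategy of \citet{narcowich06}. Lemma \ref{lem:low} adapts the domain perturbation argument of \citet{savare98}; the half order that it gains is known for surface splines \citep{johnson01}. We prove all these steps in the form that we need.

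Section \ref{sec:context} presents the framework and Section \ref{sec:results} the theorems. Section \ref{sec:example} gives the example where CV fails, and Section \ref{sec:discussion} is a discussion. The proofs of the theorems are in the appendix.

\section{Context}\label{sec:context}

\subsection{Presentation and notation for the covariance model}

Let $Y$ be a deterministic or random function on $\Omega\subset\RR^d$. We observe $y=(Y(X_1),\dots,Y(X_n))^t$, where the points $X=(X_1,\dots,X_n)$ are drawn from a distribution $\mu$. The model is a family $\{K_\theta,\theta\in\Theta\}$ of stationary covariance functions on $\RR^d$, with $\Theta\subset\RR^p$ compact. Let $R_\theta=(K_\theta(X_i-X_j))_{i,j}$. The Kriging predictor and its integrated square prediction error are
\[
\hat y_\theta(t)=\big(K_\theta(t-X_1),\dots,K_\theta(t-X_n)\big)R_\theta^{-1}y,
\qquad
E_{n,\theta}=\int_\Omega\big(\hat y_\theta(t)-Y(t)\big)^2\,d\mu(t).
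\]
Thus $E_{n,\theta}$ is the error for the function and the points at hand; it is not averaged over either.

\subsection{Maximum Likelihood and Cross Validation estimators}

Let $\hat y_{i,\theta}$ be the Kriging prediction of $y_i$ from the other $n-1$ observations. We consider any measurable $\hat\theta_{ML}\in\argmin_\Theta L_\theta$ and $\hat\theta_{CV}\in\argmin_\Theta CV_\theta$, where
\[
L_\theta=\frac1n\log\det R_\theta+\frac1n y^tR_\theta^{-1}y,
\qquad
CV_\theta=\frac1n\sum_{i=1}^n(y_i-\hat y_{i,\theta})^2 .
\]
We shall use the classical formula $y_i-\hat y_{i,\theta}=(R_\theta^{-1}y)_i/(R_\theta^{-1})_{ii}$ \citep{dubrule83}.

\subsection{Random spatial sampling}

\begin{cond}\label{cond:X}
The set $\Omega$ is open, bounded and convex, and does not depend on $n$. The distribution $\mu$ on $\Omega$ has a density that is bounded above and bounded away from zero. The points $X_1,\dots,X_n$ are independent with distribution $\mu$, and are independent of $Y$.
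\end{cond}

\section{Asymptotic optimality results}\label{sec:results}

\subsection{Technical assumptions}

We write $|\cdot|$ for the Euclidean norm and $\jb\omega=(1+|\omega|^2)^{1/2}$.

\begin{cond}\label{cond:K}
We have $K_\theta(t)=\int e^{i\omega\cdot t}S_\theta(\omega)d\omega$, where $S_\theta$ is even and continuously differentiable. There exist $C<\infty$ and $\nu_\theta\in[\nu_-,\nu_+]\subset(0,\infty)$ so that, for all $\theta,\theta'\in\Theta$ and $\omega\in\RR^d$,
\begin{gather}
C^{-1}\leq\jb\omega^{2\nu_\theta+d}S_\theta(\omega)\leq C,\qquad |\nabla\log S_\theta(\omega)|\leq C\jb\omega^{-1},\label{eq:S1}\\
|\log S_\theta(\omega)-\log S_{\theta'}(\omega)|\leq C|\theta-\theta'|\log(2+|\omega|).\label{eq:S2}
\end{gather}
\end{cond}

This holds for the geometrically anisotropic Mat\'ern model $S_\theta(\omega)=\sigma^2(1+\omega^t\Sigma\omega)^{-\nu-d/2}$. Here $\theta=(\sigma^2,\nu,\Sigma)$ may range over any compact set on which $\sigma^2,\nu>0$ and $\Sigma$ is positive definite. It also holds for finite sums of such models.

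Let $C^s$ be the space of the restrictions to $\Omega$ of the H\"older--Zygmund functions of order $s$ on $\RR^d$. For non-integer $s$, this is the usual H\"older space. We say that $s$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
0<s<\nu_-+\frac{d+1}2,\qquad\text{and in addition }\ s>\frac{2\nu_++1}4\ \text{ when } d=1.
\end{equation}
For $d\geq2$ the model may thus be arbitrarily smoother than $Y$, and every model is allowed when $s\leq(d+1)/2$.

The next condition says that the regularity of $Y$ is exactly $s$. It is not needed in Theorem \ref{th:main}. We write $\Delta_\xi^l$ for the finite difference of order $l$ and step $\xi\in\RR^d$.

\begin{cond}\label{cond:Y}
The exponent $s$ is admissible and, almost surely, $Y\in C^{s'}$ for all $s'<s$. Furthermore, one of the following holds.
\begin{itemize}
\item[(a)] We have $Y=Y_1+Y_2$, with $Y_1$ and $Y_2$ independent, where $Y_1$ is a continuous centered stationary Gaussian process whose spectral density is at least $c\jb\omega^{-2s-d}$, for some $c>0$.
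\item[(b)] We have $s<\nu_-+d/2$. There are an integer $l>s$, a unit vector $e$ and a ball $U$ with closure in $\Omega$ so that, for all $\epsilon>0$, $\PP(\|\Delta^l_{te}Y\|_{L^2(U)}\geq t^{s+\epsilon})\to1$ as $t\to0$.
\end{itemize}
\end{cond}

Case (a) contains all the stationary Gaussian processes with spectral density of exact order $\jb\omega^{-2s-d}$. One may add to them any mean function in $C^s$, or any independent field with the same regularity. Case (b) contains transformed processes, such as the exponential of a Mat\'ern process with smoothness $s<1$. It also contains deterministic functions, such as $\sum_{j\geq0}2^{-js}\cos(2^jt_1)$.

\subsection{Cross Validation}

\begin{theo}\label{th:main}
Assume Conditions \ref{cond:X} and \ref{cond:K}, and let $J$ be a compact set of admissible exponents. There exist $c,C>0$ with the following property. For all $n\geq2$, all $s\in J$ and every deterministic $Y$ with $\|Y\|_{C^s}\leq1$, with probability at least $1-Cn^{-c}$,
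\begin{equation}\label{eq:main}
\sup_{\theta\in\Theta}\Big|CV_\theta^{1/2}-E_{n,\theta}^{1/2}\Big|\leq n^{-s/d-c},
\end{equation}
and consequently
\begin{equation}\label{eq:oracle}
E_{n,\hat\theta_{CV}}^{1/2}\leq\inf_{\theta\in\Theta}E_{n,\theta}^{1/2}+2n^{-s/d-c}.
\end{equation}
\end{theo}

No method based on $n$ function values has a worst-case error of smaller order than $n^{-s/d}$ on the unit ball of $C^s$. Hence the remainder in \eqref{eq:oracle} is of second order. The next theorem makes this precise for a given $Y$.

\begin{theo}\label{th:ratio}
Under Conditions \ref{cond:X}, \ref{cond:K} and \ref{cond:Y}, we have $\inf_\Theta E_{n,\theta}=n^{-2s/d+o_p(1)}$ and, for some $c>0$,
\[
\frac{E_{n,\hat\theta_{CV}}}{\inf_{\theta\in\Theta}E_{n,\theta}}=1+O_p(n^{-c}),
\qquad
\sup_{\theta\in\Theta}\left|\frac{CV_\theta}{E_{n,\theta}}-1\right|=O_p(n^{-c}).
\]
\end{theo}

The infimum is the error of an oracle that knows the whole of $Y$. Thus no estimator with values in $\Theta$ predicts asymptotically better than CV. The second statement shows that the minimized criterion $CV_{\hat\theta_{CV}}$ estimates the actual error of the selected predictor with vanishing relative error, although the same data served for the selection.

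\begin{rem}\label{rem:adapt}
The upper bound in \eqref{eq:adm} can be enforced from the data. Let $d\geq2$, let $Y$ be as in Condition \ref{cond:Y}(a), and assume only that $s<\nu_{\theta_1}+(d+1)/2$ for one given $\theta_1\in\Theta$. By Theorem \ref{th:ratio} for the model $\{\theta_1\}$, the estimator $\hat s=-d\log CV_{\theta_1}/(2\log n)$ is consistent. Let $\Theta(a)=\{\theta:\nu_\theta\geq a-(d+1)/2\}$, and take $\eta>0$ with $\Theta(s+2\eta)$ non-empty. With probability going to one, $\Theta(s+2\eta)\subset\Theta(\hat s+\eta)\subset\Theta(s+\eta/2)$, and Theorem \ref{th:ratio} applies to the last set. Hence CV over $\Theta(\hat s+\eta)$ is asymptotically at least as good as the oracle over $\Theta(s+2\eta)$.
\end{rem}

\subsection{Maximum Likelihood}

In the simulation of \citet{bachoc18}, a variance parameter is fixed at a wrong value, and ML compensates by distorting the correlation length. We prove that a similar mechanism persists under fixed-domain asymptotics.

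\begin{theo}\label{th:ML}
Let $\mu$ be uniform on $\Omega=(0,1)^2$, and let $Y$ be a centered Gaussian process with covariance function $e^{-|t|}$. For $\Lambda>1$, consider the model
\[
K_\ell(t)=\Lambda^2\exp\Big(-\sqrt{t_1^2+t_2^2/\ell^2}\Big),\qquad \ell\in\Theta=[1,\Lambda].
\]
For all $M,\epsilon>0$ and all $\Lambda$ large enough,
\[
\liminf_{n\to\infty}\PP\big(E_{n,\hat\ell_{ML}}\geq M E_{n,\hat\ell_{CV}}\big)\geq1-\epsilon .
\]
\end{theo}

This model contains the optimal predictor, at $\ell=1$. CV asymptotically matches it, whereas ML selects $\ell$ of order $\Lambda$.

\section{An explicit example}\label{sec:example}

We show that, for $d=1$, Theorem \ref{th:main} fails at the endpoint $s=\nu_-+(d+1)/2$. Let $\mu$ be uniform on $(0,1)$ and $K_\theta(t)=e^{-\theta|t|}$, with $\theta\in[1/2,1]$, so that this endpoint is $3/2$. Let $Y$ be a polynomial with $Y(0)=Y(1)=1$, $Y'(0)=1$ and $Y'(1)=-1/2$.

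Between two consecutive points, the predictor solves $\hat y''=\theta^2\hat y$, and its error is at most a constant times the square of the gap. These intervals contribute $O_p(n^{-4})$ to $E_{n,\theta}$, and the $n-2$ inner points contribute $O_p(n^{-4})$ to $CV_\theta$. To the left of the first point $X_{(1)}$, we have $\hat y_\theta(t)=Y(X_{(1)})e^{-\theta(X_{(1)}-t)}$, so that the error is $(\theta-1+o_p(1))(X_{(1)}-t)$. At the right end, $\theta-1$ is replaced by $\theta-1/2$.

The first two and the last two spacings, multiplied by $n$, converge to independent standard exponential variables $\xi_1,\dots,\xi_4$. Hence, jointly in distribution and uniformly in $\theta$,
\[
n^3E_{n,\theta}\to\tfrac13\big\{(\theta-1)^2\xi_1^3+(\theta-\tfrac12)^2\xi_2^3\big\},
\qquad
n^3CV_\theta\to(\theta-1)^2\xi_3^2+(\theta-\tfrac12)^2\xi_4^2 .
\]
The two limits have independent and non-atomic minimizers. Therefore $E_{n,\hat\theta_{CV}}/\inf_\theta E_{n,\theta}$ converges in distribution to a variable that is almost surely larger than one. Both \eqref{eq:main} and \eqref{eq:oracle} fail for $s=3/2$, although $Y\in C^{3/2}$. The same threshold $3/2$ appears in \citet{naslidnyk25} for the estimation of a variance.

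\section{Discussion}\label{sec:discussion}

With randomly located exact observations, CV predicts asymptotically as well as the best covariance function of the model, whether or not a Gaussian process generated the data. ML does not have this property. These conclusions concern point prediction only, and say nothing about the coverage of Kriging confidence intervals.

Several questions remain. When $s\geq\nu_-+(d+1)/2$, the error can be dominated by a layer along the boundary. Section \ref{sec:example} shows that CV can then fail for $d=1$. For $d\geq2$ this layer contains many points, and CV may well remain optimal, but we do not prove it. We do not know whether the lower bound on $s$ in \eqref{eq:adm} for $d=1$ can be removed, and we have not optimized the exponent $c$. Finally, Condition \ref{cond:K} excludes the Gaussian and the tensor product covariance functions.

\appendix

\section{Proofs}

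\subsection{Notation}

We write $\alpha=\nu_\theta+d/2$ and $\alpha_\pm=\nu_\pm+d/2>1/2$, and we fix an integer $k\geq\alpha_++1$. We may assume that $n$ is large. Up to the end of the proof of Theorem \ref{th:main}, the positive constants $c,C$ do not depend on $n$, $\theta$, $X$, $Y$ or $s\in J$. We write $a\lesssim b$ for $a\leq C(\log n)^Cb$.

\paragraph{Hilbert spaces.}
Let $\hat v(\omega)=(2\pi)^{-d}\int v(t)e^{-i\omega\cdot t}dt$ and $\|v\|_{H^\beta}^2=\int\jb\omega^{2\beta}|\hat v|^2$. The reproducing kernel Hilbert space $H_\theta$ of $K_\theta$ on $\RR^d$ has the inner product $\langle v,w\rangle_\theta=\int\hat v\,\overline{\hat w}/S_\theta$. By \eqref{eq:S1}, its norm $\|\cdot\|_\theta$ is equivalent to that of $H^\alpha$, uniformly in $\theta$.

For a finite $T\subset\Omega$, let $I_Tf$ be the Kriging predictor of $f$ from its values on $T$. On $H_\theta$, $I_T$ is an orthogonal projection, whose kernel consists of the functions that vanish on $T$. We identify $X$ with the set of its points and let
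\[
\ee_\theta(f)=\|f-I_Xf\|_{L^2(\mu)},\qquad
\cc_\theta(f)=\Big(\frac1n\sum_{i=1}^n\big(f-I_{X\setminus\{X_i\}}f\big)^2(X_i)\Big)^{1/2}.
\]
These are seminorms in $f$ that depend only on $f|_\Omega$. We have $E_{n,\theta}=\ee_\theta(Y)^2$ and $CV_\theta=\cc_\theta(Y)^2$.

\paragraph{Norms at the scale of the sample.}
Let $h=A(\log n/n)^{1/d}$, with $A$ fixed below, and $[v]_\beta^2=\int(1+h^2|\omega|^2)^\beta|\hat v|^2$. The norm $[v]_k$ is equivalent to $\sum_{m\leq k}h^m\|\nabla^mv\|_{L^2}$. For $0\leq\beta\leq k$,
\begin{equation}\label{eq:norms}
h^\beta\|v\|_{H^\beta}\leq[v]_\beta\leq C\big(\|v\|_{L^2}+h^\beta\|v\|_{H^\beta}\big),\qquad \sup|v|\leq Ch^{-d/2}[v]_\alpha .
\end{equation}
A \emph{cutoff at scale} $t$ is a smooth function with $|\nabla^m\chi|\leq C_mt^{-m}$ for all $m\geq0$. If the $\chi_i$ are cutoffs at scale $h$ and no point lies in more than $N$ of their supports, then
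\begin{equation}\label{eq:overlap}
\sum_i[\chi_iv]_\beta^2\leq CN[v]_\beta^2,\qquad\Big[\sum_i\chi_iv_i\Big]_\beta^2\leq CN\sum_i[v_i]_\beta^2 .
\end{equation}
This follows from the Leibniz rule for $\beta=0$ and $\beta=k$, and by interpolation in between. We let $\psi$ be a cutoff at scale $h$, equal to $1$ within distance $h$ of $\Omega$ and to $0$ beyond distance $2h$.

\paragraph{Regular sets.}
Let $c_0$ be the constant of Lemma \ref{lem:zeros}. A finite $T\subset\Omega$ is \emph{regular} if every ball of radius $c_0h$ centered in $\Omega$ contains at least two points of $T$, and every ball of radius $h$ contains at most $C_0\log n$ of them. A set lying between two regular sets is regular. By convexity, the former balls have $\mu$-measure at least $ch^d$. By the Chernoff bound and a covering argument, we can fix $A$ and then $C_0$ so that a sample of any size between $n/2$ and $n$ is regular with probability at least $1-n^{-2}$.

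Let $T$ be regular and let $z\in H_\theta$ vanish on $T$, except possibly at one point. Lemma \ref{lem:zeros}, \eqref{eq:norms} and \eqref{eq:overlap} give
\begin{equation}\label{eq:zeros}
[\psi z]_\alpha+[\chi z]_\alpha+\|z\|_{L^2(\mu)}+h^{d/2}\sup_\Omega|z|\leq Ch^\alpha\|z\|_\theta ,
\end{equation}
for any cutoff $\chi$ at scale $h$ that is supported within distance $h$ of $\Omega$.

Let
\[
L=3k+d,\qquad \rho=h^{1/(2L+1)},\qquad n_0=\lceil n\rho^{1/2}\rceil .
\]
A \emph{window} is a set of $n_0$ indices that are consecutive modulo $n$. Let $G$ be the event that $X$ is regular, that it remains so after deleting any one window, and that its points are at mutual distances at least $n^{-3}$. Then $\PP(G^c)\leq C/n$, and $G$ is invariant under cyclic shifts of the indices.

\paragraph{Decomposition of $Y$.}
Let $\|Y\|_{C^s}\leq1$. Multiplying the Littlewood--Paley blocks of an extension of $Y$ by a fixed smooth function, we obtain
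\begin{equation}\label{eq:LP}
Y=\sum_{j\geq0}f_j\ \text{ uniformly on }\Omega,\qquad|\nabla^mf_j|\leq C_m2^{j(m-s)},
\end{equation}
with all the $f_j$ supported in a fixed ball. By \eqref{eq:adm}, we can fix $q\in(0,2]$ with $q<d$ so that
\[
\gamma_1=\alpha_-+\tfrac12-\max J>0,\qquad\gamma_2=\min J-\tfrac12\alpha_+(2-q)>0 .
\]

\subsection{Proofs for Cross Validation}

We show that the blocks $f_j$ with $2^j$ much smaller or much larger than $1/h$ contribute negligibly to both criteria. We then compare the two criteria on the remaining blocks.

For $T=\{x_i\}$, let $\lambda_i$ be the Kriging predictor for the data $\ind_{\{x_i\}}$, and let $\sigma_i=1/\|\lambda_i\|_\theta$. Then $\sigma_i^{-2}$ is the $i$-th diagonal entry of the inverse covariance matrix. Let $F\in H_\theta$ and $I_TF=\sum_ia_iK_\theta(\cdot-x_i)$. Then $a_i=\langle F,\lambda_i\rangle_\theta$, the $i$-th Leave One Out residual is $\sigma_i^2a_i$, and $I_TF-I_{T\setminus\{x_i\}}F=\sigma_i^2a_i\lambda_i$. By the Pythagorean theorem,
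\begin{equation}\label{eq:increment}
\|I_TF\|_\theta^2-\|I_{T\setminus\{x_i\}}F\|_\theta^2=\sigma_i^2a_i^2 .
\end{equation}
Define
\[
N_\theta(F)=\sup\big\{h^{2\alpha}\langle F,w\rangle_\theta:\ [\psi w]_\alpha+h^\alpha\|w\|_\theta\leq1\big\}\leq h^\alpha\|F\|_\theta .
\]

\begin{lem}\label{lem:bessel}
If $T$ is regular, then $h^{2\alpha}\sum_i\sigma_i^2a_i^2\lesssim N_\theta(F)^2$. On $G$, we have $\cc_\theta(F)+\ee_\theta(F)\lesssim N_\theta(F)$.
\end{lem}

\begin{proof}
Let $\chi_i$ be a cutoff at scale $h$, supported in the ball $B(x_i,h/2)$, with $\chi_i(x_i)=1$. By \eqref{eq:zeros}, $[\sigma_i\chi_i\lambda_i]_\alpha\leq Ch^\alpha$. For a unit vector $(b_i)$, let $v=\sum_ib_i\sigma_i\chi_i\lambda_i$ and $w=\sum_ib_i\sigma_i\lambda_i$. By \eqref{eq:overlap} and regularity, $[v]_\alpha\lesssim h^\alpha$. Since $w=I_Tv$, we have $\|w\|_\theta\leq\|v\|_\theta\lesssim1$. Applying \eqref{eq:zeros} to $w-v$ gives $[\psi w]_\alpha\lesssim h^\alpha$. Hence
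\[
\sum_ib_i\sigma_ia_i=\langle F,w\rangle_\theta\lesssim h^{-\alpha}N_\theta(F),
\]
which is the first claim.

Since $\lambda_i(x_i)=1$, \eqref{eq:zeros} also gives $\sigma_i^2\leq Ch^{2\alpha-d}$. Thus, for $T=X$, $\cc_\theta(F)^2=n^{-1}\sum_i\sigma_i^4a_i^2\lesssim N_\theta(F)^2$. Finally, for $z=F-I_XF$, \eqref{eq:zeros} gives
\[
\|z\|_\theta^2=\langle F,z\rangle_\theta\leq Ch^{-\alpha}N_\theta(F)\|z\|_\theta,
\]
and then $\ee_\theta(F)\leq Ch^\alpha\|z\|_\theta\leq CN_\theta(F)$.
\end{proof}

\begin{lem}\label{lem:low}
On $G$, if $2^jh\leq1$, then $\cc_\theta(f_j)+\ee_\theta(f_j)\lesssim h^s(2^jh)^{\gamma_1}$.
\end{lem}

\begin{proof}
Let $V$ be the closed subspace of the functions of $H_\theta$ that vanish on $\Omega$. Let $F$ be the projection of $f_j$ on $V^\perp$. Then $F=f_j$ on $\Omega$ and $\|F\|_\theta\leq C2^{j(\alpha-s)}$.

For $x\in\Omega$ and $0<\epsilon\leq1/2$, let $(D_xw)(t)=w((1-\epsilon)t+\epsilon x)$. By convexity, $D_x$ maps $V$ into $V$. By the second part of \eqref{eq:S1}, $\|D_xw\|_\theta^2=(1+O(\epsilon))\|w\|_\theta^2$. Since $f_j-F$ and $D_x(f_j-F)$ are in $V$, they are orthogonal to $F$. Hence
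\[
\|F-D_xF\|_\theta^2=\|D_xF\|_\theta^2-\|F\|_\theta^2+2\langle F,f_j-D_xf_j\rangle_\theta\leq C\epsilon B^2,\qquad B=2^{j(\alpha+1/2-s)} .
\]
Here we used $\|f_j-D_xf_j\|_{H^\alpha}\leq C\epsilon2^{j(\alpha+1-s)}$, which follows from \eqref{eq:LP} by interpolation between integer orders.

The function $D_xF-D_{x'}F$ is a dilation of $F(\cdot+\epsilon x)-F(\cdot+\epsilon x')$, and $x-x'$ ranges over a neighborhood of $0$. Therefore $\|F(\cdot+\xi)-F\|_{H^\alpha}^2\leq C|\xi|B^2$ for all small $\xi$. Averaging over $|\xi|\leq1/R$ gives
\[
\int_{|\omega|\geq R}\jb\omega^{2\alpha}|\hat F|^2\leq CB^2/R
\]
for large $R$, and thus for all $R\geq1$. Summing over dyadic shells and using $\alpha_->1/2$, we obtain
\[
\int\jb\omega^{4\alpha}(1+h^2|\omega|^2)^{-\alpha}|\hat F|^2\leq CB^2h^{1-2\alpha}.
\]
For $w\in H_\theta$ we have $w-\psi w\in V$. By the Cauchy--Schwarz inequality,
\[
\langle F,w\rangle_\theta=\langle F,\psi w\rangle_\theta\leq CBh^{1/2-\alpha}[\psi w]_\alpha .
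\]
Thus $N_\theta(F)\leq CBh^{\alpha+1/2}=Ch^s(2^jh)^{\alpha+1/2-s}$, and Lemma \ref{lem:bessel} concludes.
\end{proof}

\begin{lem}\label{lem:high}
There is a non-negative random variable $Z$, depending only on $X$ and with $\EE Z\leq C$, so that the following holds on $G$. If $2^jh\geq1$, there is a function $F_j$, equal to $f_j$ on $X$, with
\[
[F_j]_{\alpha_+}+\sup_{\theta\in\Theta}\big(\cc_\theta(f_j)+\ee_\theta(f_j)\big)\lesssim Z^{1/2}h^s(2^jh)^{-\gamma_2}.
\]
\end{lem}

\begin{proof}
Let $h_0=n^{-1/d}$, and let $\chi$ be smooth and supported in the open unit ball, with $\chi(0)=1$. With products over the $l\neq i$ such that $|X_l-X_i|<h_0$, define
\[
b_i(t)=\chi\Big(\frac{t-X_i}{h_0}\Big)\prod_l\frac{(t-X_l)\cdot(X_i-X_l)}{|X_i-X_l|^2},\qquad W_i=\prod_l\frac{3h_0}{|X_i-X_l|}.
\]
Then $b_i(X_l)=\ind_{i=l}$. The polynomial factor of $b_i$ is bounded by $W_i$ on the complex ball of center $X_i$ and radius $2h_0$. By the Cauchy estimates, $|\nabla^mb_i|\leq Ch_0^{-m}W_i$ for $m\leq k$, so that $[b_i]_k\lesssim h^{d/2}W_i$. Conditionally on $X_i$, the other points contribute independent factors to $W_i$. Since $q<d$,
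\[
\EE W_i^q\leq\Big(1+C\int_{|t|<h_0}(3h_0/|t|)^qdt\Big)^{n-1}\leq(1+C/n)^n\leq C .
\]
We let $Z=1+n^{-1}\sum_iW_i^q$.

Let $(\chi_Q)$ be a partition of unity of $\RR^d$ by cutoffs at scale $h$, supported in balls of radius $h$ whose centers form a lattice of mesh proportional to $h$. Let $V_Q$ be the sum of the $W_i$ for which $X_i\in\supp\chi_Q$. The two functions $\chi_Qf_j$ and $\sum_i(\chi_Qf_j)(X_i)b_i$ agree on $X$ and are supported in a ball of radius $2h$. Their norms $[\cdot]_{\alpha_+}$ are respectively $\lesssim h^{d/2}2^{-js}(2^jh)^{\alpha_+}$ and $\lesssim h^{d/2}2^{-js}V_Q$.

For each $Q$, keep the function with the smaller norm, and let $F_j$ be the sum over $Q$. Each $V_Q$ has at most $C_0\log n$ terms, and $\min(a,b)^2\leq a^qb^{2-q}$. Thus \eqref{eq:overlap} gives
\[
[F_j]_{\alpha_+}^2\lesssim h^d2^{-2js}(2^jh)^{\alpha_+(2-q)}\sum_iW_i^q\lesssim Zh^{2s}(2^jh)^{-2\gamma_2}.
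\]
Finally, $\cc_\theta(f_j)=\cc_\theta(F_j)$ and $\ee_\theta(f_j)\leq\ee_\theta(F_j)+\|f_j-F_j\|_{L^2(\mu)}$. We conclude with Lemma \ref{lem:bessel}, $N_\theta(F_j)\leq C[F_j]_{\alpha_+}$ and $|f_j|\leq Ch^s(2^jh)^{-s}$.
\end{proof}

In the next three statements, $g$ is a deterministic smooth function with
\begin{equation}\label{eq:band}
|\nabla^mg|\leq Ch^{-m}\quad(0\leq m\leq k),\qquad g=0\text{ beyond distance $\rho$ of }\Omega .
\end{equation}
In particular $h^\alpha\|g\|_\theta\leq C$. For $T$ regular, \eqref{eq:zeros} then gives $\sup_\Omega|g-I_Tg|^2\leq Ch^{-d}$. This bound would allow the whole error to sit around a single point. The next lemma improves it by a power of $n$.

\begin{lem}\label{lem:sup}
If $T$ is regular, then $\sup_\Omega|g-I_Tg|^2\leq C\rho h^{-d}$.
\end{lem}

\begin{proof}
Let $u=I_Tg$ and $z=g-u$. Both have norm at most $Ch^{-\alpha}$ in $H_\theta$. Fix $x\in\Omega$. We construct a cutoff $\varphi$ at scale $\rho$ with $\varphi(x)=1$. If $x$ is at distance at least $4\rho$ from $\partial\Omega$, let $\varphi=\varphi_0$ be supported in $B(x,\rho)$. Otherwise let $\varphi=1-\varphi_0$, where $\varphi_0$ is $0$ within distance $4\rho$ of $\Omega^c$ and is $1$ beyond distance $6\rho$ of $\Omega^c$. In both cases, the support of $\varphi g$ has measure at most $C\rho$, so that
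\[
h^\alpha\|\varphi g\|_\theta\leq C[\varphi g]_k\leq C\rho^{1/2}.
\]
Also, there is a cutoff $\varphi_1$ at scale $\rho$, supported in $\Omega$ and equal to $1$ on $\supp\varphi_0$.

Let $P=\mathrm{Id}-I_T$ and $w=P(\varphi u)$. Since $\varphi z$ vanishes on $T$, we have $\varphi z=P(\varphi g)-w$. Since $\varphi w$ vanishes on $T$, it is orthogonal to $u$. With the notation of Lemma \ref{lem:comm},
\[
\|w\|_\theta^2=\langle\varphi u,w\rangle_\theta=\Gamma_\varphi(u,w)=\pm\Gamma_{\varphi_0}(u,w)
=\pm\big\{\Gamma_{\varphi_0}(\varphi_1u,w)+\Gamma_{\varphi_1}(u,\varphi_0w)\big\}.
\]
By \eqref{eq:norms} and \eqref{eq:zeros},
\begin{align*}
\|\varphi_1u\|_{H^{\alpha-1/2}}&\leq h^{1/2-\alpha}\big([\varphi_1g]_\alpha+[\varphi_1z]_\alpha\big)\leq Ch^{1/2-\alpha},\\
\|\varphi_0w\|_{H^{\alpha-1/2}}&\leq h^{1/2-\alpha}[\varphi_0w]_\alpha\leq Ch^{1/2}\|w\|_\theta .
\end{align*}
Lemma \ref{lem:comm} now gives $h^\alpha\|w\|_\theta\leq C\rho^{-L}h^{1/2}=C\rho^{1/2}$. Hence $h^\alpha\|\varphi z\|_\theta\leq C\rho^{1/2}$, and \eqref{eq:zeros} applied to $\varphi z$ yields $|z(x)|\leq Ch^{-d/2}\rho^{1/2}$.
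\end{proof}

\begin{lem}\label{lem:fixed}
For each $\theta\in\Theta$, $\EE\big[\ind_G(\cc_\theta(g)-\ee_\theta(g))^2\big]\lesssim\rho^{1/2}$.
\end{lem}

\begin{proof}
Let $X^l=\{X_1,\dots,X_l\}$, $u_l=I_{X^l}g$ and $n_1=n-n_0$. Let $n_1<l\leq n$. When $X^l$ is regular, Lemma \ref{lem:bessel} shows that the sum of \eqref{eq:increment} over its $l$ points, with $F=g$, is $\lesssim h^{-2\alpha}$. By exchangeability,
\[
\EE\big[\ind_{\{X^l\text{ regular}\}}(\|u_l\|_\theta^2-\|u_{l-1}\|_\theta^2)\big]\lesssim h^{-2\alpha}/n .
\]
The function $u_l-u_{n_1}$ vanishes on $X^{n_1}$, and its squared norm is $\|u_l\|_\theta^2-\|u_{n_1}\|_\theta^2$. Summing the non-negative increments above and using \eqref{eq:zeros}, we get
\begin{equation}\label{eq:stab}
\EE\big[\ind_{\{X^{n_1},X^l\text{ regular}\}}\|u_l-u_{n_1}\|_{L^2(\mu)}^2\big]\lesssim n_0/n,\qquad n_1\leq l\leq n .
\end{equation}

Let $r_i$ be the Leave One Out residuals of $g$. For a window $W$, let $\|r\|_W^2=n_0^{-1}\sum_{i\in W}r_i^2$. Then $\cc_\theta(g)^2$ is the average of $\|r\|_W^2$ over the $n$ windows. By the triangle inequality, $(\cc_\theta(g)-\ee_\theta(g))^2$ is at most the average of $(\|r\|_W-\ee_\theta(g))^2$. By cyclic invariance, it suffices to treat $W=\{n_1+1,\dots,n\}$. Let $z=g-u_{n_1}$, and let $\|z\|_W$ be defined from the values $z(X_i)$. Then
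\[
\big|\|r\|_W-\ee_\theta(g)\big|\leq\|r-z\|_W+\big|\|z\|_W-\|z\|_{L^2(\mu)}\big|+\|u_n-u_{n_1}\|_{L^2(\mu)}.
\]
We bound the mean square of each term on $G$. The third one is $\lesssim n_0/n$ by \eqref{eq:stab}.

For the first one and $i\in W$, we have $r_i-z(X_i)=(u_{n_1}-I_{X\setminus\{X_i\}}g)(X_i)$. The event $G$ is included in the event that $X^{n_1}$ and $X\setminus\{X_i\}$ are regular. The point $X_i$ is independent of these two sets. Integrating over $X_i$ and using \eqref{eq:stab} with $l=n-1$ gives again the bound $n_0/n$.

For the second one, condition on a regular $X^{n_1}$. The points indexed by $W$ are independent of $z$. Using $|a-b|\leq|a^2-b^2|/b$ and Lemma \ref{lem:sup}, the conditional mean square is at most
\[
\frac{\int z^4d\mu}{n_0\int z^2d\mu}\leq\frac{\sup_\Omega z^2}{n_0}\leq\frac{C\rho n}{n_0}.
\]
Both $n_0/n$ and $\rho n/n_0$ are of order $\rho^{1/2}$.
\end{proof}

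\begin{prop}\label{prop:band}
We have $\EE\big[\ind_G\sup_{\theta\in\Theta}(\cc_\theta(g)-\ee_\theta(g))^2\big]\lesssim\rho^{1/(p+2)}$.
\end{prop}

\begin{proof}
Let $\delta=\rho^{1/(2p+4)}$. We show that, on $G$,
\begin{equation}\label{eq:lip}
|\ee_\theta(g)-\ee_{\theta'}(g)|+|\cc_\theta(g)-\cc_{\theta'}(g)|\lesssim\delta\qquad\text{if }|\theta-\theta'|\leq\delta .
\end{equation}
Lemma \ref{lem:fixed}, applied on a $\delta$-net of $\Theta$, then gives the bound $\delta^{-p}\rho^{1/2}+\delta^2=2\rho^{1/(p+2)}$.

We omit $\theta$ from the notation and use primes for $\theta'$. For $a\in\RR^n$, let $K*a=\sum_ia_iK(\cdot-X_i)$ and $\tilde a(\omega)=\sum_ia_ie^{-i\omega\cdot X_i}$. Thus $\|K*a\|_\theta^2=a^tRa=\int|\tilde a|^2S$.

Using bump functions with disjoint supports of radius $n^{-3}/2$, we find $v$ with $v(X_i)=a_i$ and $\|v\|_\theta\leq Cn^{3k}|a|$. Since $|a|^2=\langle v,K*a\rangle_\theta$, it follows that $|a|^2\leq Cn^{6k}a^tRa$. Let $\omega_n=n^{(6k+1)/\nu_-}$. By \eqref{eq:S2}, we have $|S'/S-1|\lesssim\delta$ for $|\omega|\leq\omega_n$, and $(S'/S-1)^2\leq C\delta^2\jb\omega^{\nu_-}$ for all $\omega$. Using $|\tilde a|^2\leq n|a|^2$ for $|\omega|>\omega_n$, we obtain
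\begin{equation}\label{eq:pert}
\|(K'-K)*a\|_\theta^2=\int|\tilde a|^2\frac{(S'-S)^2}S\lesssim\delta^2a^tRa+\delta^2n|a|^2\omega_n^{-\nu_-}\lesssim\delta^2a^tRa .
\end{equation}
By the Cauchy--Schwarz inequality, $|a^t(R'-R)a|\lesssim\delta\,a^tRa$ for all $a$. Hence $|\sigma_i'^2/\sigma_i^2-1|\lesssim\delta$.

Now let $K*a$ and $K'*a'$ be the two predictors of $g$, and let $v=(K'-K)*a'$. They agree on $X$, so that
\[
K*(a-a')=I_Xv,\qquad K'*a'-K*a=v-I_Xv .
\]
By \eqref{eq:pert} and the first identity, $\|v\|_\theta\lesssim\delta\|K*a'\|_\theta\leq\delta(\|g\|_\theta+\|v\|_\theta)$. Thus $\|v\|_\theta\lesssim\delta h^{-\alpha}$ and $\|K*a'\|_\theta\lesssim h^{-\alpha}$. The second identity and \eqref{eq:zeros} give the part of \eqref{eq:lip} concerning $\ee$.

The two vectors of residuals differ by $\sigma_i^2(a_i-a_i')+(\sigma_i^2-\sigma_i'^2)a_i'$. By Lemma \ref{lem:bessel},
\[
|\cc_\theta(g)-\cc_{\theta'}(g)|\lesssim\cc_\theta(K*(a-a'))+\delta\,\cc_\theta(K*a')\lesssim h^\alpha\|v\|_\theta+\delta h^\alpha\|K*a'\|_\theta\lesssim\delta .\qedhere
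\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Define $\tau>0$ by $h^{4k\tau}=\rho^{1/(p+2)}$. It depends only on $k$, $d$ and $p$. Split \eqref{eq:LP} as $Y=f_{low}+f_{mid}+f_{high}$, according to whether $2^jh<h^\tau$, $h^\tau\leq2^jh\leq h^{-\tau}$ or $2^jh>h^{-\tau}$. On $G$, Lemmas \ref{lem:low} and \ref{lem:high} give, uniformly in $\theta$,
\[
(\cc_\theta+\ee_\theta)(f_{low})\lesssim h^{s+\tau\gamma_1},\qquad(\cc_\theta+\ee_\theta)(f_{high})\lesssim Z^{1/2}h^{s+\tau\gamma_2}.
\]
Since $0<s<k$, we have $h^m|\nabla^mf_{mid}|\leq Ch^{s-k\tau}$ for $m\leq k$. Multiplying by a cutoff at scale $\rho$, we see that $f_{mid}=h^{s-k\tau}g$ on $\Omega$, with $g$ satisfying \eqref{eq:band}. As $\cc_\theta$ and $\ee_\theta$ are seminorms, Proposition \ref{prop:band} yields
\[
\EE\Big[\ind_G\sup_{\theta\in\Theta}(\cc_\theta(Y)-\ee_\theta(Y))^2\Big]\lesssim h^{2s}\big(h^{2\tau\gamma_1}+h^{2\tau\gamma_2}+h^{2k\tau}\big).
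\]
The Markov inequality and $\PP(G^c)\leq C/n$ give \eqref{eq:main}, with $c=\tau\min(\gamma_1,\gamma_2,1)/(2d)$. Then \eqref{eq:oracle} holds because $\hat\theta_{CV}$ minimizes $CV_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ratio}]
The admissible exponents form an open set, so we can take $J=[s-\eta,s]$ for a small $\eta>0$. Apply Theorem \ref{th:main} conditionally on $Y$, to $Y/\|Y\|_{C^{s'}}$, with $s'<s$ close to $s$. Since $c$ does not depend on $s'$,
\begin{equation}\label{eq:unif}
\sup_\theta|CV_\theta^{1/2}-E_{n,\theta}^{1/2}|=O_p(n^{-s/d-c/2}).
\end{equation}
Summing Lemmas \ref{lem:low} and \ref{lem:high} over all $j$ gives $\sup_\theta E_{n,\theta}^{1/2}=O_p(n^{-s/d+\epsilon})$ for all $\epsilon>0$. It remains to show that
\begin{equation}\label{eq:lower}
\PP\big(E_{n,\hat\theta_{CV}}^{1/2}\geq n^{-s/d-\epsilon}\big)\to1\qquad\text{for all }\epsilon>0 .
\end{equation}
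Indeed, by \eqref{eq:unif}, the same bound then holds for $\inf_\theta E_{n,\theta}^{1/2}$, and dividing \eqref{eq:unif} by it gives the theorem.

\emph{Case (a).} For a small $c_1>0$, the points $t$ at distance at least $\delta=c_1n^{-1/d}$ from $X$ have $\mu$-measure at least $1/2$. For such a $t$, a bump function of radius $\delta$ equals $1$ at $t$ and $0$ on $X$. Its squared norm in the reproducing kernel Hilbert space of $Y_1$ is at most $C\delta^{-2s}$. By the Cauchy--Schwarz inequality, every linear predictor of $Y_1(t)$ from the $Y_1(X_i)$ has mean square error at least $\delta^{2s}/C$.

Conditionally on $(X,Y_2,y)$, the function $\hat y_{\hat\theta_{CV}}$ is fixed. Hence $Y-\hat y_{\hat\theta_{CV}}$ is conditionally Gaussian in $L^2(\mu)$, with a covariance of trace at least $n^{-2s/d}/C$. Lemma \ref{lem:ball} gives \eqref{eq:lower}.

\emph{Case (b).} Condition on $Y$, take $s'\in J$ with $s'<s$, and work on $G$. The constants may now depend on $\|Y\|_{C^{s'}}$. Let $f=\sum_{2^jh<1}f_j$ and $F=f+\sum_{2^jh\geq1}F_j$, with the $F_j$ of Lemma \ref{lem:high}. Then $F=Y$ on $X$. Since $\alpha_->s$, we have $h^\alpha\|F\|_\theta\lesssim Z^{1/2}h^{s'}$. On $\Omega$ we can write
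\[
\hat y_\theta=f+v,\qquad v=(F-f)-\psi(F-I_XF),\qquad[v]_\alpha\lesssim Z^{1/2}h^{s'},
\]
where the bound follows from Lemma \ref{lem:high} and \eqref{eq:zeros}.

Let $\beta=\min(l,\alpha_-)>s$ and $t\leq h$. We have $\|\Delta^l_{te}v\|_{L^2}\leq C(t/h)^\beta[v]_\beta$ and $|\Delta^l_{te}f|\leq Ct^lh^{s'-l}$. Hence, uniformly in $\theta$,
\[
\|\Delta_{te}^l\hat y_\theta\|_{L^2(U)}\lesssim Z^{1/2}(t/h)^\beta h^{s'},
\qquad
\|\Delta^l_{te}(Y-\hat y_\theta)\|_{L^2(U)}\leq CE_{n,\theta}^{1/2}.
\]
Take $t=h^{1+\delta}$ with $\delta>0$. If $s-s'$ and $\epsilon'>0$ are small compared with $\delta(\beta-s)$, the first bound is $o_p(t^{s+\epsilon'})$. By Condition \ref{cond:Y}(b), $\inf_\theta E_{n,\theta}^{1/2}\geq t^{s+\epsilon'}/C$ with probability going to one. Since $\delta$ is arbitrary, \eqref{eq:lower} follows.
\end{proof}

\subsection{Proofs for Maximum Likelihood}

\begin{proof}[Proof of Theorem \ref{th:ML}]
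In this proof, $c$ and $C$ are absolute constants, and $c_\epsilon$ and $C_\epsilon$ depend only on $\epsilon$. None of them depends on $\Lambda$, which is fixed as $n\to\infty$. We discard a bounded number of events, each of asymptotic probability at most $\epsilon$. Let $|t|_\ell=(t_1^2+t_2^2/\ell^2)^{1/2}$.

\emph{Step 1: the error of CV.} The predictor with $\ell=1$ is the conditional expectation of $Y$. Comparing it with the nearest observation gives $\EE E_{n,1}\leq Cn^{-1/2}$. Theorem \ref{th:ratio} applies with $s=1/2$. Hence $E_{n,\hat\ell_{CV}}\leq C_\epsilon n^{-1/2}$.

\emph{Step 2: ML selects a large $\ell$.} The spectral density of $K_\ell$ is $c\Lambda^2\ell(1+\omega_1^2+\ell^2\omega_2^2)^{-3/2}$. It is at least the true one, $c\jb\omega^{-3}$. Therefore $0\leq n^{-1}y^tR_\ell^{-1}y\leq1+o_p(1)$, uniformly in $\ell$.

Let $\delta_i(\ell)=\min_{j<i}|X_i-X_j|_\ell$, which is non-increasing in $\ell$. Under $K_\ell$, the variance of the $i$-th observation given the previous ones is between $c\Lambda^2\delta_i(\ell)$ and $2\Lambda^2\delta_i(\ell)$. The upper bound comes from the nearest observation. The lower bound comes from a bump function in the coordinates $(t_1,t_2/\ell)$, as in case (a) above. The determinant of $R_\ell$ is the product of these variances.

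The variable $U_i=\delta_i(\ell)\sqrt{i\ell}$ is at most $\sqrt{2i\ell}$ and satisfies $\PP(U_i\leq t)\leq\pi t^2$. Moreover $\PP(U_i>t)\leq e^{-t^2/4}$ for $t\leq\sqrt{i/\ell}/2$, because a quarter of the corresponding ellipse then lies in $\Omega$. Thus, for each fixed $\ell$, the variable $V_\ell=n^{-1}\sum_{i\geq2}\log U_i$ satisfies $\limsup_n\EE|V_\ell|\leq C$. For $\kappa\in[1/\Lambda,1)$, the monotonicity of $\delta_i$ gives
\[
\inf_{1\leq\ell\leq\kappa\Lambda}L_\ell-L_\Lambda\geq\tfrac12\log(1/\kappa)+V_{\kappa\Lambda}-V_\Lambda-C-o_p(1).
\]
By the Markov inequality, this is positive for a small $\kappa=c_\epsilon$. Hence $\hat\ell_{ML}\in[c_\epsilon\Lambda,\Lambda]$.

\emph{Step 3: the norm of the ML predictor.} From now on we use the coordinates $(t_1,t_2/\Lambda)$, without changing the names of the functions and points. The domain becomes $\Omega'=(0,1)\times(0,1/\Lambda)$, and $\EE(Y(t)-Y(t'))^2\leq2\Lambda|t-t'|$. Let $r=(n\Lambda)^{-1/2}$.

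Let $g$ be the convolution of $Y$ with a mollifier at scale $r$, multiplied by a fixed smooth function that equals $1$ on $\Omega'$ and whose support has area at most $C/\Lambda$. For $m=1,2$, the derivatives of order $m$ of the convolution have mean square at most $C\Lambda r^{1-2m}$. For large $n$, we thus have $\EE\|g\|_{H^1}^2\leq Cr^{-1}$ and $\EE\|g\|_{H^2}^2\leq Cr^{-3}$, so that $\EE\|g\|_{H^{3/2}}^2\leq Cr^{-2}$. Also $\EE(Y-g)^2\leq C\Lambda r$ at each point of $\Omega'$.

Let $\delta_i^*$ be the minimum of $r$ and of the distance from $X_i$ to the other points. Then $\PP(\delta_i^*\leq tr)\leq\pi t^2$ for $t<1$, so that $\EE(1/\delta_i^*)\leq C/r$. Let $b_i$ be a bump function of radius $\delta_i^*/2$ with $b_i(X_i)=1$. The supports are disjoint, and interpolation between $L^2$ and $H^2$ gives $\|\sum_ia_ib_i\|_{H^{3/2}}^2\leq C\sum_ia_i^2/\delta_i^*$. The function $F=g+\sum_i(Y-g)(X_i)b_i$ equals $Y$ on $X$, and
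\[
\EE\|F\|_{H^{3/2}}^2\leq Cr^{-2}+Cn\Lambda\leq Cr^{-2}.
\]
For $\ell\in[c_\epsilon\Lambda,\Lambda]$, the Hilbert space norm of $\Lambda^{-2}K_\ell$ in the present coordinates is equivalent to that of $H^{3/2}$, with constants depending only on $\epsilon$. The predictor minimizes this norm among interpolators. Hence $u=\hat y_{\hat\ell_{ML}}$ satisfies $\|u\|_{H^{3/2}}^2\leq C_\epsilon r^{-2}$.

\emph{Step 4: the error of ML.} Let $e=(0,1)$, $U=(0,1)\times(0,1/(2\Lambda))$ and $t\to0$. At each point, $\EE(\Delta^2_{te}Y)^2=6-8e^{-\Lambda t}+2e^{-2\Lambda t}\sim4\Lambda t$. By Lemma \ref{lem:ball} and Step 3,
\[
\|\Delta_{te}^2Y\|_{L^2(U)}^2\geq c_\epsilon t,\qquad\|\Delta^2_{te}u\|_{L^2}^2\leq Ct^3\|u\|_{H^{3/2}}^2\leq C_\epsilon t^3r^{-2}.
\]
Take $t$ equal to $r$ times a small constant depending on $\epsilon$. Then $\|Y-u\|_{L^2(\Omega')}^2\geq c_\epsilon r$. In the original coordinates, this reads $E_{n,\hat\ell_{ML}}\geq c_\epsilon\Lambda r=c_\epsilon\Lambda^{1/2}n^{-1/2}$. By Step 1, the ratio of the two errors is at least $c_\epsilon\Lambda^{1/2}$, which exceeds $M$ for large $\Lambda$.
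\end{proof}

\subsection{Technical results}

\begin{lem}\label{lem:zeros}
There is $c_0\in(0,1)$, depending only on $\Omega$ and $k$, with the following property. If $z\in H^\alpha$ has a zero in every ball of radius $c_0h$ centered in $\Omega$, then $[\psi z]_\alpha\leq Ch^\alpha\|z\|_{H^\alpha}$.
\end{lem}

\begin{proof}
Write $z=z_0+z_1$, with $\hat z_0=\hat z\ind_{|\omega|\leq1/h}$. Since $k\geq\alpha$,
\begin{equation}\label{eq:split}
[z_1]_\alpha+[h^k\nabla^kz_0]_\alpha\leq Ch^\alpha\|z\|_{H^\alpha}.
\end{equation}
Let $x\in\Omega$ and $B=B(x,4h)$. By convexity, $\Omega\cap B(x,h)$ contains a ball $B'$ of radius $ch$. By equivalence of norms in finite dimension, every polynomial $\pi$ of degree less than $k$ satisfies $\sup_Bh^m|\nabla^m\pi|\leq C\sup_{B'}|\pi|$ for all $m$. Each point of $B'$ is within distance $c_0h$ of a zero of $z$. Hence, for $c_0$ small enough, $\sup_{B'}|\pi|$ is at most twice the supremum of $|\pi|$ over the zeros of $z$ in $B$.

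Apply this to the Taylor polynomial $\pi$ of $z_0$ at $x$, of degree $k-1$. At the zeros of $z$, we have $\pi=-z_1-(z_0-\pi)$. Bounding $z_0-\pi$ and its derivatives by the Taylor formula, we get
\[
\sum_{m\leq k}h^m\sup_B|\nabla^mz_0|\leq C\Big(\sup_B|z_1|+h^k\sup_B|\nabla^kz_0|\Big).
\]
Let $x$ range over a maximal $h$-separated subset of $\Omega$. The balls $B$ cover $\supp\psi$ with bounded overlap. By \eqref{eq:norms} and \eqref{eq:overlap}, $\sum_Bh^d\sup_B|v|^2\leq C[v]_\alpha^2$ for every $v$. Squaring and summing the last display therefore bounds $[\psi z_0]_k$ by a constant times the left-hand side of \eqref{eq:split}. Finally, $[\psi z_1]_\alpha\leq C[z_1]_\alpha$.
\end{proof}

\begin{lem}\label{lem:comm}
Let $\Gamma_\varphi(v,w)=\langle\varphi v,w\rangle_\theta-\langle v,\varphi w\rangle_\theta$. If $\varphi$ is a cutoff at scale $\rho$ supported in $\Omega$, then
\[
|\Gamma_\varphi(v,w)|=|\Gamma_\varphi(w,v)|\leq C\rho^{-L}\|v\|_{H^{\alpha-1/2}}\|w\|_{H^\alpha}.
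\]
\end{lem}

\begin{proof}
With $M=1/S_\theta$, we have
\[
\Gamma_\varphi(v,w)=\iint\big(M(\omega)-M(\omega')\big)\hat\varphi(\omega-\omega')\hat v(\omega')\overline{\hat w(\omega)}\,d\omega\,d\omega' .
\]
By \eqref{eq:S1}, $|\nabla M|\leq C\jb\omega^{2\alpha-1}$. Let $\xi=\omega-\omega'$. The inequality $\jb{a+b}\leq2\jb a\jb b$ gives
\[
|M(\omega)-M(\omega')|\leq C\jb\xi^{2\alpha}\jb\omega^{2\alpha-1}\leq C\jb\xi^{3k}\jb{\omega'}^{\alpha-1/2}\jb\omega^\alpha .
\]
We conclude by the Young inequality, since $\int\jb\xi^{3k}|\hat\varphi|\leq C\|\varphi\|_{H^{3k+d}}\leq C\rho^{-L}$.
\end{proof}

\begin{lem}\label{lem:ball}
Let $\zeta$ be a Gaussian vector in a separable Hilbert space, with any mean and with a covariance of trace $\mathcal T>0$. Then $\PP(\|\zeta\|^2\leq\delta\mathcal T)\leq2\sqrt\delta$ for all $\delta>0$.
\end{lem}

\begin{proof}
Let $\mathcal T_j$ be the eigenvalues of the covariance. For $\lambda>0$,
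\[
\EE e^{-\lambda\|\zeta\|^2}\leq\prod_j(1+2\lambda\mathcal T_j)^{-1/2}\leq(2\lambda\mathcal T)^{-1/2}.
\]
Apply the Markov inequality with $\lambda=1/(\delta\mathcal T)$.
\end{proof}

\end{document}
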